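# CONTINUOUS LANDING OF EXTERNAL RAYS IN $\mathbf C^k$

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

Let $f:\mathbf C^k\to\mathbf C^k$, $k\ge2$, be a polynomial mapping of degree $d\ge2$ which is regular, that is, which extends holomorphically to $\mathbf P^k$. Let $A$ be the basin of the hyperplane at infinity $\Pi$, and let $K$ be its complement. We write $G$ for the Green function, $T$ for the Green current, and $J$ for the support of $\mu=T^k$. The map $f_\Pi$ induced on $\Pi$ has its own measure $\mu_\Pi$, with support $J_\Pi$. This paper asks when the external rays, which descend from $J_\Pi$ through $A$, land continuously on $J$.

For a polynomial in one variable with no escaping critical point, a hypothesis on $J$ alone is enough. If the pullbacks of small disks centered on $J$ shrink uniformly, then the rays land continuously. The landing map is Hölder continuous exactly when the shrinking is exponential, which is the topological Collet–Eckmann condition (see [GS], [P], [PRS]).

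In several variables, Bedford and Jonsson [BJ1] constructed a space $\mathcal E$ of external rays, a self-map $\sigma$ of $\mathcal E$, and an endpoint map $e:\mathcal E\to J$ defined almost everywhere. The escaping critical points are measured by $\mu_c=[\mathcal C]\wedge T^{k-1}$, where $\mathcal C$ is the critical set. Their main landing result [BJ1, Theorem 10.2] says that $e$ is a Hölder continuous surjection if $k=2$ and the following five conditions hold.

- (‡1) $f_\Pi$ is expanding on $J_\Pi$.
- (‡2) $f$ is expanding on $J$.
- (‡3) The rest of the nonwandering set in $\partial K$ is a hyperbolic set $S_1$ of unstable index 1.
- (‡4) The unstable set of $S_1$ is the union of its unstable manifolds.
- (‡5) $\mu_c(A)=0$.

Conditions (‡3) and (‡4) keep the rays away from $\partial K-J$. The proof treats unstable manifolds as Riemann surfaces, so it is confined to $k=2$. We know of no later weakening of these hypotheses. Related results for other classes of maps are in [BS] and [DDS].

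We first remove (‡1), (‡3), (‡4) and the restriction on the dimension. This is Theorem 2.2: *For every $k\ge2$, if $f$ is expanding on $J$ and $\mu_c(A)=0$, then $f_\Pi$ is expanding on $J_\Pi$, and $e:\mathcal E\to J$ is a Hölder continuous, boundedly finite-to-one surjection.* Finiteness of the fibers is posed as a question in [BJ1]. As we recall it, the published version [BJ2] settles this under (‡1)–(‡5), so on that point we claim only the greater generality.

We then replace (‡2) by the shrinking conditions of the one-dimensional theory (Definition 3.1), which allow critical points in $J$. In dimension two nothing else is needed. This is Theorem 4.1: *If $k=2$, if $f$ is shrinking on $J$, and if $\mu_c(A)=0$, then all rays land, uniformly, and $e:\mathcal E\to J$ is a continuous surjection.*

In arbitrary dimension we prove Theorem 6.1: *If $f$ is exponentially shrinking on $J$, if $f_\Pi$ is expanding on $J_\Pi$, and if $\mu_c(A)=0$, then $e:\mathcal E\to J$ is a Hölder continuous surjection.* For products of polynomials, exponential shrinking is also necessary for this conclusion. We have not been able to decide whether Theorem 4.1 holds as it stands for $k\ge3$.

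The paper is organized as follows. In §1 we recall results of [BJ1] and realize $\mathcal E$ as a compact family of holomorphic maps, in the spirit of the equilibrium webs of [BBD]. In §2 we treat expanding maps. In §3 we reduce continuous landing to the absence of certain "bad" rays. These are excluded for $k=2$ in §4, by a pseudoconvexity argument. In §5 we estimate how often critical values come close to a stable disk, and in §6 we use this to exclude bad rays in any dimension.

**List of notation**

| | |
|---|---|
| $f_h$, $G_h$ | homogeneous part of $f$ of degree $d$, and its homogeneous Green function |
| $\tilde G(z,\tau)$ | $G(z/\tau)+\log\lvert\tau\rvert$, extended continuously by $\tilde G(z,0)=G_h(z)$ for $z\ne0$ |
| $J_h$ | $\{z:G_h(z)=0,\ [z]\in J_\Pi\}$, a circle bundle over $J_\Pi$ |
| $\mu_h$ | $\mu_\Pi\otimes\frac{d\theta}{2\pi}$ on $J_h$, the equilibrium measure of $f_h$ |
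| $\mathbf D$, $\Delta$ | the unit disk, and $\{\lvert\zeta\rvert>1\}\cup\{\infty\}$ |
| $f_\tau$, $F^n_\tau$ | $z\mapsto\tau^df(z/\tau)$ and $z\mapsto\tau^{d^n}f^n(z/\tau)$, so that $f_0=f_h$ |
| $B(x,r)$ | Euclidean ball |
| $C$, $c$ | positive constants, independent of the ray and of the number of iterates |

## §1 The space of external rays

**From now on we assume that $\mu_c(A)=0$.** Under this assumption [BJ1] provides the following facts.

**(B1)** (Corollary 6.5, Theorem 6.10, Proposition 8.6.) For $\mu_\Pi$-a.e. $a$ there is a disk $W_a$, properly embedded in $A$ and disjoint from $\mathcal C$, which meets $\Pi$ only at $a$, transversally. It has a parametrization $\psi_a:\Delta\to W_a$ with $G\circ\psi_a=\log|\zeta|$, unique up to rotation. The disks are pairwise disjoint, $fW_a=W_{f_\Pi a}$, and $T^{k-1}=\int[W_a]\,\mu_\Pi(a)$ on $A$.

An external ray in $W_a$ amounts to a choice of $\psi_a$, and its point at level $r>0$ is $e_r=\psi_a(e^r)$. The rays carry the invariant measure $\nu=\mu_\Pi\otimes\frac{d\theta}{2\pi}$.

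**(B2)** (Theorem 7.3 and its proof.) We have $(e_r)_*\nu=\frac1{2\pi}dd^c\max(G,r)\wedge T^{k-1}$. The limit $e=\lim_{r\to0}e_r$ exists $\nu$-a.e., and $e_*\nu=\mu$.

**(B3)** (Lemma 3.1, Theorem 3.2.) We have $\int\log|\det Df|\,\mu=\int\log|\det Df_h|\,\mu_h$.

**(B4)** (Theorems 7.4 and 8.8.) If $f_\Pi$ is expanding on $J_\Pi$, or if $k=2$, then the $W_a$ extend to a continuous family of disjoint disks indexed by all of $J_\Pi$.

We represent the ray given by $\psi=\psi_a$ by the holomorphic map $\gamma(\tau)=\tau\psi(1/\tau)$ from $\mathbf D$ to $\mathbf C^k$. These maps are uniformly bounded, because $G=\log^+|z|+O(1)$. We define $\mathcal E$ to be the support of $\nu$ for the topology of locally uniform convergence. It is compact, and
$$|\gamma(\tau)-\gamma(0)|\le C|\tau|,\qquad\gamma\in\mathcal E.\tag{1.1}$$
For $\gamma\in\mathcal E$ we put $\psi_\gamma(\zeta)=\zeta\gamma(1/\zeta)$, $e_r(\gamma)=\psi_\gamma(e^r)$ and $W^*_\gamma=\psi_\gamma(\Delta-\{\infty\})$. The map $\sigma$ is continuous on $\mathcal E$, and
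$$f^n\psi_\gamma(\zeta)=\psi_{\sigma^n\gamma}(\zeta^{d^n}),\qquad F^n_\tau(\gamma(\tau))=(\sigma^n\gamma)(\tau^{d^n}).\tag{1.2}$$
Moreover,
$$(F^n_\tau)^{-1}\big(\gamma(\tau^{d^n})\big)=\{\gamma'(\tau):\gamma'\in\mathcal E,\ \sigma^n\gamma'=\gamma\}.\tag{1.3}$$
For almost every $\gamma$ this holds because the right side has $d^{kn}$ elements. It passes to limits because $F^n_\tau$ is open and $\mathcal E$ is compact.

For $s\in\mathbf D$ let $\mu_s$ be the image of $\nu$ under $\gamma\mapsto\gamma(s)$. Its support is $J_s=\{\gamma(s):\gamma\in\mathcal E\}$. In particular $\mu_0=\mu_h$ and $J_0=J_h$. Rescaling (B2), and taking a limit for $s=0$, we get
$$\mu_s=(2\pi)^{-k}\,dd^c\max(\tilde G(\cdot,s),0)\wedge(dd^c\tilde G(\cdot,s))^{k-1}.\tag{1.4}$$

In the cases covered by (B4), $\gamma\mapsto\gamma(0)$ is a homeomorphism of $\mathcal E$ onto $J_h$ which conjugates $\sigma$ to $f_h$. Then $\mathcal E$ is the space of rays of [BJ1], and we give it the metric $|\gamma-\gamma'|=|\gamma(0)-\gamma'(0)|$.

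We say that the rays *land uniformly* if $e_r$ converges uniformly on $\mathcal E$ as $r\to0$. In that case $e$ is continuous, $f\circ e=e\circ\sigma$, and $e(\mathcal E)=\operatorname{supp}e_*\nu=J$.

## §2 Expanding maps

Here we use the maximum principle to carry expansion from $J$ into the disks. This requires the Jacobian to be an outer function on almost every disk, and we deduce that from (B3).

**Lemma 2.1.** *Suppose that $\|(Df^n)^{-1}\|\le C\lambda^{-n}$ on $J$. Then, for all $\gamma\in\mathcal E$ and $\tau\in\mathbf D$, the matrix $DF^n_\tau(\gamma(\tau))$ is invertible, and its inverse has norm at most $C\lambda^{-n}$.*

*Proof.* The matrix $M_\gamma(\tau)=DF^n_\tau(\gamma(\tau))$ is bounded and holomorphic in $\tau$. By (B2), for almost every $\gamma$, almost every radial limit of $M_\gamma$ is a unimodular multiple of $Df^n(x)$ for some $x\in J$.

By (B1), $u_\gamma=\log|\det M_\gamma|$ is harmonic for almost every $\gamma$. It is bounded above, so $u_\gamma\le v_\gamma$, where $v_\gamma$ is the Poisson integral of its radial limits. By (B2), (B3) and the invariance of the measures,
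$$\int u_\gamma(0)\,\nu(\gamma)=n\int\log|\det Df_h|\,\mu_h=n\int\log|\det Df|\,\mu=\int v_\gamma(0)\,\nu(\gamma).$$
Hence, for almost every $\gamma$, the nonnegative harmonic function $v_\gamma-u_\gamma$ vanishes at $0$, and so everywhere.

The logarithm of the norm of the adjugate of $M_\gamma$ is subharmonic and bounded above. It is therefore at most the Poisson integral of its radial limits. Subtracting $u_\gamma=v_\gamma$, we see that the same is true of $\log\|M_\gamma^{-1}\|$. Thus $|M_\gamma(\tau)v|\ge C^{-1}\lambda^n|v|$ for all $\tau$ and $v$ and almost every $\gamma$. This is a closed condition on $\gamma$, so it holds on $\mathcal E$. ∎

**Theorem 2.2.** *Let $k\ge2$. If $f$ is expanding on $J$ and $\mu_c(A)=0$, then $f_\Pi$ is expanding on $J_\Pi$, and the rays land uniformly. The surjection $e:\mathcal E\to J$ is Hölder continuous, and $\sup_{x\in J}\#e^{-1}(x)<\infty$.*

*Proof.* Lemma 2.1 at $\tau=0$ says that $f_h$ is expanding on $J_h$. The derivative $Df_h^n$ preserves the radial direction and induces $Df_\Pi^n$ on the quotient. So $f_\Pi$ is expanding on $J_\Pi$, and (B4) applies.

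Differentiating (1.2) gives
$$\psi_\gamma'(\zeta)=d^nM_\gamma(1/\zeta)^{-1}\psi'_{\sigma^n\gamma}(\zeta^{d^n}).$$
Hence the part of any ray between the levels $d^{-n}$ and $d^{1-n}$ has length at most $C\lambda^{-n}$, and the rays land uniformly.

After passing to an iterate, there is $\epsilon>0$ such that $f|J$ and $\sigma$ multiply distances smaller than $\epsilon$ by at least $2$. Let $L$ be a Lipschitz constant for $\sigma$. If $|\gamma-\gamma'|\le cL^{-n}$, then $|e(\sigma^j\gamma)-e(\sigma^j\gamma')|<\epsilon$ for $j\le n$, by uniform continuity. So $|e(\gamma)-e(\gamma')|\le2^{-n}\epsilon$, which is Hölder continuity.

Letting $r\to0$ in (1.3), we see that $e$ maps $\sigma^{-1}\gamma$ onto $f^{-1}(e(\gamma))$. Both sets have $d^k$ elements, so the pair of maps $(\sigma,e)$ is injective. By compactness there is $\eta\in(0,\epsilon)$ such that $e(\gamma)=e(\gamma')$ and $|\gamma-\gamma'|\ge\epsilon$ imply $|\sigma\gamma-\sigma\gamma'|\ge\eta$.

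Thus, for rays with a common endpoint, the property $|\gamma-\gamma'|\ge\eta$ is preserved by $\sigma$. Any two distinct rays acquire it after finitely many steps. So every finite subset of a fiber is mapped injectively by some $\sigma^n$ onto an $\eta$-separated set. Such sets have bounded cardinality. ∎

*Example.* The theorem covers new maps even for $k=2$. Let $f(z,w)=(z^2,w^2+10z^2+\frac14)$. The coordinate $u=w/z$ is sent to $u^2+10+1/(4z^2)$, so $f_\Pi$ is expanding on $J_\Pi$. If $|z|\ge1$, then $u$ tends to infinity under iteration unless $2\le|u|\le4$. Hence $J$ and the affine part of the stable set of $J_\Pi$ lie in $\{|z|\ge1,\ 2\le|u|\le4\}$.

This region misses $\mathcal C=\{zw=0\}$, so $\mu_c(A)=0$ by [BJ1, Theorem 7.4]. The derivative is triangular with diagonal $(2z,2w)$, so $f$ is expanding on $J$. But the fixed point $(0,\frac12)\in\partial K-J$ has the eigenvalue $1$, and (‡3) fails.

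## §3 Shrinking of pullbacks

When $J$ contains critical points, the hypothesis of Lemma 2.1 fails. We use the following conditions instead.

**Definition 3.1.** *The map $f$ is* shrinking *on $J$ if there are $r_0>0$ and $\theta_n\to0$ such that every component of $f^{-n}B(x,r_0)$, $x\in J$, has diameter at most $\theta_n$. It is* exponentially shrinking *if we can take $\theta_n=C\lambda^{-n}$ with $\lambda>1$.*

Assume in this section that $f$ is shrinking on $J$. Each of these components is mapped onto the ball, so it meets $J$. Put
$$U=\Big\{x\in\mathbf C^k:\max_{y\in f^{-n}x}\operatorname{dist}(y,J)\to0\Big\},\qquad Z=\mathbf C^k-U.$$
A point lies in $U$ exactly when, for some $n$, all its $n$th preimages are at distance less than $r_0$ from $J$. So $U$ is open, $f^{-1}U\subset U$, and $\operatorname{dist}(Z,J)\ge r_0$.

Let $L\subset U$ be compact. Choose $n_L$ so that $f^{-n_L}L$ lies within $r_0/2$ of $J$. Then choose $r_L>0$ so that the components of $f^{-n_L}B(x,r_L)$, $x\in L$, have diameter less than $r_0/2$. We obtain:

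**(3.1)** For $x\in L$ and $n\ge n_L$, each component of $f^{-n}B(x,r_L)$ lies in a set of diameter at most $\theta_{n-n_L}$ which meets $J$.

Call $\gamma$, or its disk, *good* if $W_\gamma^*\subset U$, and *bad* if $W^*_\gamma\subset Z$. The next lemma adapts [BJ1, Lemma 10.5].

**Lemma 3.2.** *Every ray is good or bad. The good rays form an open dense set, and the preimages of a good ray under $\sigma$ are good.*

*Proof.* Suppose that $\psi_\gamma(e^{s_0})\in U$, and take any $\gamma_n$ with $\sigma^n\gamma_n=\gamma$. The maps $s\mapsto\psi_{\gamma_n}(e^{s/d^n})$ are locally uniformly bounded on $\{\operatorname{Re}s>0\}$. By (3.1), any limit of them is constant near $s_0$, with value in $J$. So it is constant. By (1.3), this shows that $\psi_\gamma(e^s)\in U$ for every $s$.

Thus the good rays form the open set $e_1^{-1}(U)$. It has full measure by (B2), so it is dense. The last assertion follows from $f^{-1}U\subset U$. ∎

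**Lemma 3.3.** *Suppose that the shrinking is exponential. Let $V$ be a compact set of good rays, and let $R>0$. If $\sigma^m\gamma\in V$, then $\operatorname{dist}(\psi_\gamma(\zeta),J)\le C\lambda^{-m}$ for $\log|\zeta|=Rd^{-m}$, and $|\psi'_\gamma(\zeta)|\le C(d/\lambda)^m$ for $\log|\zeta|\ge Rd^{-m}$.*

*Proof.* Apply (3.1) to $L=\{\psi_{\gamma'}(\zeta):\gamma'\in V,\ \log|\zeta|=R\}$. If $\operatorname{Re}s_0=R$, then $s\mapsto\psi_{\sigma^m\gamma}(e^s)$ sends the disk $|s-s_0|<c$ into a ball of radius $r_L$ centered on $L$. So $s\mapsto\psi_\gamma(e^{s/d^m})$ sends this disk into a set of diameter at most $C\lambda^{-m}$ which meets $J$.

Together with Cauchy's estimate, this gives both bounds on the circle $\log|\zeta|=Rd^{-m}$. The second persists outside the circle, since $\psi_\gamma'$ is holomorphic at $\infty$. ∎

**Proposition 3.4.** *If all rays are good, then they land uniformly. If in addition the shrinking is exponential, then $|e-e_r|\le Cr^\alpha$ for $r\le1$, where $\alpha=\log\lambda/\log d$.*

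*Proof.* The second statement follows from Lemma 3.3 with $V=\mathcal E$.

For the first, apply (3.1) to $L=\bigcup_{1\le r\le d}e_r(\mathcal E)$. It gives $R>0$ such that $e_r(\mathcal E)$ lies in the open $r_0/2$-neighborhood of $J$ for $r\le R$. Fix $m$ with $\theta_m\le r_0/4$. Let $\ell_j$ be the least number such that every arc $\{e_r(\gamma):Rd^{-jm}\le r\le R\}$ can be cut into $\ell_j$ consecutive arcs of diameter at most $r_0/2$.

Pulling back by $f^m$ and joining the pieces in pairs, we get $\ell_{j+1}\le\ell_1+\lceil\ell_j/2\rceil$. So $\ell_j\le2\ell_1$ for all $j$. It follows that the part of any ray below the level $Rd^{-n}$ has diameter at most $2\ell_1\theta_n$. ∎

## §4 Continuous landing in $\mathbf C^2$

Our goal in this section is the following result, which makes no assumption on $f_\Pi$ or on the dynamics in $K-J$.

**Theorem 4.1.** *If $k=2$, $f$ is shrinking on $J$, and $\mu_c(A)=0$, then the rays land uniformly. In particular, $e:\mathcal E\to J$ is a continuous surjection and $f\circ e=e\circ\sigma$.*

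We first construct a substitute for the unstable set in (‡4). Let $X$ be the set of $x\in\mathbf C^2$ for which there are holomorphic maps $\chi_j:\mathbf D\to\mathbf C^2$ such that $\chi_j(0)\to x$, $|\chi_j'(0)|\to\infty$, and each compact subset of $U$ meets only finitely many of the sets $\chi_j(\mathbf D)$. Then $X\subset Z$, and $X$ is closed by a diagonal argument.

The next lemma is modeled on the theorem of Adachi and Suzuki [AS] on the degeneracy set of the Kobayashi distance. Its last step is an argument of Sibony [Si].

**Lemma 4.2.** *There do not exist a point $x\in X$, a number $\epsilon>0$ and a smooth psh function $u$ near $x$ such that $u(x)=0$ and $u(z)\le-\epsilon|z-x|^2$ for $z\in X$ near $x$.*

*Proof.* Let $x\in X$, with maps $\chi_j$ as above, and put $\xi_j(t)=\chi_j(|\chi_j'(0)|^{-1/2}t)$. We still have $|\xi_j'(0)|\to\infty$.

Let $L$ be a compact set disjoint from $X$, and let $L'$ be a compact neighborhood of $L$ disjoint from $X$. By the definition of $X$, the derivatives $\chi'_j$ are uniformly bounded on $\{|t|\le\frac12\}\cap\chi_j^{-1}L'$. So $\xi_j'\to0$ uniformly on $\xi_j^{-1}L'$. For large $j$ we have $\xi_j(0)\notin L'$, and the image of a radius is too short inside $L'$ to reach $L$. Thus $\xi_j(\mathbf D)\cap L=\emptyset$ for large $j$.

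Suppose that $u$ exists, on the closure of a ball $B=B(x,r)$ with $r<\frac12$. Choose $c>0$ with $u<-2c$ on $X\cap\partial B$. By the previous paragraph, $u<-2c$ on $\xi_j(\mathbf D)\cap\partial B$ for large $j$. Choose a smaller ball $B'=B(x,r')$ with $u>-c$ on $\overline{B'}$, and choose $\eta>0$ with $\eta\log(r'/2)>-c$.

Put $u_j=u+\eta\log|z-\xi_j(0)|$. Let $v_j$ equal $u_j$ on $B'$, $\max(u_j,-2c)$ on $B-B'$, and $-2c$ outside $B$. For large $j$, the function $v_j\circ\xi_j$ is subharmonic and has an upper bound independent of $j$. The maximum principle for $v_j\circ\xi_j-\eta\log|t|$ gives $u(\xi_j(0))+\eta\log|\xi_j'(0)|\le C$, a contradiction. ∎

By a theorem of Słodkowski [Sl], a closed set $X\subset\mathbf C^2$ with the property in Lemma 4.2 has pseudoconvex complement. It also obeys the local maximum principle: if $L$ is compact and $u$ is smooth and psh near $X\cap L$, then $\max_{X\cap L}u=\max_{X\cap\partial L}u$.

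**Lemma 4.3.** *If there is a bad ray, then $X$ meets $W^*_{\gamma'}$ for some $\gamma'\in\mathcal E$.*

*Proof.* Let $\gamma$ be bad. After a rotation, $\psi_\gamma$ has a nontangential limit at $1$. Then $g_n(s)=\psi_\gamma(e^{s/d^n})$ converges to a constant on $\{\operatorname{Re}s>0\}$.

Fix $R$ so large that $e^R|\psi'_{\gamma'}(e^R)|\ge1$ for all $\gamma'\in\mathcal E$. Put $x_n=g_n(R)\in Z$ and $v_n=g_n'(R)$. Then $v_n\to0$, while $|Df^n(x_n)v_n|\ge1$ by (1.2). Define
$$\chi_n(t)=f^n\Big(x_n+\frac{r_0t\,v_n}{2|v_n|}\Big).$$
We have $|\chi_n'(0)|\to\infty$ and $\chi_n(0)\in e_R(\mathcal E)$. The argument of $f^n$ stays at distance at least $r_0/2$ from $J$. By (3.1), $\chi_n(\mathbf D)$ therefore misses any given compact subset of $U$ for large $n$. So every limit point of $\chi_n(0)$ lies in $X\cap e_R(\mathcal E)$. ∎

**Lemma 4.4.** *If $W_a$ is good, then $a$ is not in the closure of $X$ in $\mathbf P^2$.*

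*Proof.* After a linear change of variables, $t=1/z_1$ and $w=z_2/z_1$ are coordinates centered at $a$. For $b\in J_\Pi$ near $a$, the disk $W_b$ is good and contains a graph $w=h_b(t)$, $|t|<2\epsilon$, which depends continuously on $b$. For a small compact neighborhood $E$ of $a$ in $J_\Pi$, put
$$v_E(t,w)=\frac1{\mu_\Pi(E)}\int_E\log|w-h_b(t)|\,\mu_\Pi(b).$$
By (B1), $dd^cv_E$ is dominated by a multiple of $T$. Since $T$ has bounded local potentials, $v_E$ is locally bounded, also along $t=0$. It tends to $+\infty$ as $w\to\infty$. It is pluriharmonic off the graphs, and hence near $X$.

Apply the local maximum principle to $\eta\log|t|-v_E$ on $\{\epsilon'\le|t|\le\epsilon,\ |w|\le1/\epsilon'\}$. Let $\epsilon'\to0$, and then $\eta\to0^+$. We find that $v_E\ge\inf_{X\cap\{|t|=\epsilon\}}v_E$ on $X\cap\{0<|t|\le\epsilon\}$. Shrinking $E$ to $a$, we get on the same set
$$|w-h_a(t)|\ge\inf_{X\cap\{|t|=\epsilon\}}|w-h_a(t)|>0.$$
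So $X$ misses a neighborhood of $a$. ∎

*Proof of Theorem 4.1.* By Proposition 3.4 and Lemma 4.3, it suffices to show that $X$ meets no disk. We may assume that $X\ne\emptyset$. The function $-\log\operatorname{dist}(\cdot,X)$ is psh on $\mathbf C^2-X$, which contains $U$.

Let $a\in J_\Pi$ be a periodic point such that $W_a$ is good. All the disks of its cycle are then good. So (3.1) shows that $\operatorname{dist}(\psi_a(\zeta),J)\to0$ as $|\zeta|\to1$. By Lemma 4.4, $\operatorname{dist}(\psi_a(\zeta),X)\to\infty$ as $\zeta\to\infty$. The maximum principle now gives
$$\operatorname{dist}(\psi_a(\zeta),X)\ge\operatorname{dist}(J,X)\ge r_0,\qquad 1<|\zeta|<\infty.$$
Periodic points are dense in $J_\Pi$, so by Lemma 3.2 such points $a$ are dense too. By (B4), the inequality holds for every $a\in J_\Pi$. ∎

## §5 Critical values near the stable disks

In this section $k\ge2$ is arbitrary and $f_\Pi$ is expanding on $J_\Pi$. Then $f_h$ is expanding on $J_h$, since it multiplies the radial vector field by $d$. Passing to an iterate does not change $\mathcal E$, $J$ or $e_r$. So we may assume that $\|(Df_h)^{-1}\|\le\frac15$ on $J_h$.

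Choose a small $\delta\in(0,1)$, and then a small $\rho\in(0,1)$, so that the following hold for $\gamma\in\mathcal E$ and $|s|\le\rho$.

**(5.1)** The ball $B((\sigma\gamma)(s^d),2\delta)$ contains no critical value of $f_s$. The branch of $f_s^{-1}$ on it which sends the center to $\gamma(s)$ is $\frac14$-Lipschitz.

**(5.2)** We have $|\gamma(s)-\gamma(0)|<\delta/16$ and $|\gamma(0)|>2\delta$. On $B(\gamma(0),\delta)$, the map $f_h$ multiplies distances by at least $4$.

The sets $\{(z,\tau):|\tau|\le1,\ \tilde G\le C\}$ are bounded and backward invariant under $(z,\tau)\mapsto(f_\tau z,\tau^d)$. So all the inverse branches below take values in one fixed ball. Let $M$ bound $\|Df_\tau\|$ and $3|\det Df_\tau|$ on that ball, for $|\tau|\le1$.

Given $\gamma\in\mathcal E$ and $\tau\in\mathbf D$, we write
$$\tau_i=\tau^{d^i},\qquad z_i=(\sigma^i\gamma)(\tau_i),\qquad\phi_i(\tau)=\log\frac M{|\det Df_{\tau_i}(z_i)|},\qquad D_n=\{\tau:|\tau_n|\le\rho\}.$$
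The determinant does not vanish at $\tau=0$. By (B1) and Hurwitz's theorem, it does not vanish on $\mathbf D$. So $\phi_i$ is harmonic, $\phi_i\ge1$, and $\phi_i(0)\le C$.

For $i\le N$, let $H_i^N$ be the germ at $z_N$ of the inverse of $f_{\tau_{N-1}}\circ\dots\circ f_{\tau_i}$ which sends $z_N$ to $z_i$. It depends on $\gamma$ and $\tau$. Applying the inverse function theorem at each step, we find a constant $C_0$ with the following property.

**(5.3)** If $S=\phi_i+\dots+\phi_{N-1}$, then $H^N_i$ is defined and $e^{C_0S}$-Lipschitz on $B(z_N,e^{-C_0S})$.

We begin with the fact that the sets $J_s$ are uniformly nonpluripolar.

**Lemma 5.1.** *There are $c,\beta>0$ such that the following hold.*

*(1) If $|s|\le\rho$ and $z\in J_s$, then $\mu_s(B(z,\delta/4))\ge c$. If $u\le0$ is psh on $B(z,\delta/2)$, then*
$$\sup_{B(z,\delta/4)}u\le c\int_{B(z,\delta/4)}u\,\mu_s.$$

*(2) Let $a\in J_h$, and let $u\le1$ be psh on $B(a,\delta/2)$, with $u\le0$ on $J_h$. Then $u(w)\le C|w-a|^\beta$.*

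*Proof.* If $z=\gamma(s)$, then (5.2) gives $\mu_s(B(z,\delta/4))\ge\mu_h(B(\gamma(0),\delta/8))$. This is bounded below by compactness.

The potentials in (1.4) are uniformly bounded on $B(z,\delta)$. So the Chern–Levine–Nirenberg inequality [D, Chapter III, §3] bounds $\int_{B(z,\delta/4)}|u|\,\mu_s$ by $C\|u\|_{L^1(B(z,\delta/3))}$. By the compactness of normalized families of psh functions, this is at most $C|\sup_{B(z,\delta/4)}u|$. That proves (1).

For (2), let $g_j$ be the branch of $f_h^{-j}$ on $B(f_h^ja,\delta/2)$ which sends the center to $a$. Put $m_j=\sup u^+\circ g_j$. Applying (1) to $u^+\circ g_j-m_j$ and using (5.1), we get $m_{j+1}\le(1-c^2)m_j$. The image of $g_j$ contains $B(a,M^{-j}\delta/2)$, and (2) follows. ∎

The next lemma says that a moving hypersurface which never meets $J_h$ is unlikely to come close to a given point of $J_h$. It is a relative of Beurling's estimate for harmonic measure, and its proof uses the averaging behind Frostman's theorem on inner functions.

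**Lemma 5.2.** *Let $\Omega\subset\mathbf C$ be a bounded domain, $p\in\Omega$, $a\in J_h$, and $0<t<\delta/8$. Let $q$ be holomorphic on $\Omega\times B(a,3\delta/4)$, with $|q|\le1$. Suppose that $q(\tau,w)\ne0$ whenever $\tau=p$ or $w\in J_h$. Put $S=-\log|q(p,a)|$, and let $E$ be the set of $\tau$ for which $q(\tau,\cdot)$ has a zero in $\overline B(a,t)$.*

*(1) Brownian motion started at $p$ reaches $E$ before leaving $\Omega$ with probability at most $CSt^\beta$.*

*(2) If $\Omega=\{|\tau|<R\}$ and $p=0$, then $\log(R/|\tau|)\le CSt^\beta$ for all $\tau\in E$.*

*Proof.* Stop the Brownian motion no later than its exit from a domain $\Omega'\Subset\Omega$, and let $\omega$ be the law of the stopping point. The function
$$u(w)=\int\log|q(\tau,w)|\,\omega(\tau)-\log|q(p,w)|$$
is psh. It vanishes on $J_h$, because $\log|q(\cdot,w)|$ is harmonic for $w\in J_h$. Harnack's inequality for $-\log|q(p,\cdot)|$ gives $u\le CS$ on $B(a,\delta/2)$. By Lemma 5.1(2), $u\le CSt^\beta$ on $\overline B(a,3t)$.

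Taking for $\omega$ the uniform measure on circles of radius tending to $R$, we get (2) from Jensen's formula.

For (1), stop on reaching $E\cup\partial\Omega'$. Let $m(\tau)\ge0$ be the mean of $\log|q(\tau,\cdot)|$ over the sphere $|w-a|=3t$, minus $\log|q(\tau,a)|$. If $\tau\in E$, then the zero set of $q(\tau,\cdot)$ has volume at least $ct^{2k-2}$ in $B(a,2t)$, by Lelong's inequality. Jensen's formula then gives $m(\tau)\ge c$.

Since $u(a)=0$, the integral $\int m\,\omega$ is the mean of $u$ over the same sphere. Hence $c\,\omega(E)\le CSt^\beta$. Now let $\Omega'$ increase to $\Omega$. ∎

**Lemma 5.3.** *There is a constant $C_1$ such that $\phi_0+\dots+\phi_{n-1}\le C_1n$ on $D_n$, for all $\gamma$ and $n$.*

*Proof.* Let $\Omega=\{|\tau_n|<\sqrt\rho\}$ and $N=3n$. Harnack's inequality gives $\phi_i\le C/(1-|\tau_i|)$, so $\sum_{i<N}\phi_i\le Cd^n$ on $\Omega$. We may therefore assume that $n$ is large.

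Let $\tau\in\Omega$. By (1.3) and (5.3), all $d^{kN}$ inverse branches of $F_\tau^N$ at any point of $J_{\tau_N}$ extend to the ball of radius $\exp(-Cd^n)$ about that point. So this ball contains no critical value. Since $|\tau_N|\le\rho^{d^{2n}/2}$, these balls cover $J_h$, by (1.1).

Thus Lemma 5.2(2) applies to
$$q(\tau,w)=\prod_{F^N_\tau(x)=w}M^{-N}\det DF^N_\tau(x),\qquad a=(\sigma^N\gamma)(0),$$
where preimages are counted with multiplicity. Indeed, $q(0,\cdot)$ has no zeros by (5.1), and $S\le CNd^{kN}$.

On $D_n$ we have $\log(R/|\tau|)\ge cd^{-n}$, where $R$ is the radius of $\Omega$. So for $\tau\in D_n$ the map $F^N_\tau$ has no critical value within $e^{-Cn}$ of $a$. By (1.1) the same holds, with a larger $C$, for $z_N$ in place of $a$. Cauchy's estimate gives $\|DH^N_0(z_N)\|\le e^{Cn}$, and the lemma follows by taking determinants. ∎

Put $C_2=C_0C_1$. Combining Lemma 5.3 with (1.3) and (5.3), we get:

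**(5.4)** If $\tau\in D_n$, then $F^n_\tau$ has no critical value at distance less than $e^{-C_2n}$ from $J_{\tau_n}$, and $H_0^n$ is $e^{C_2n}$-Lipschitz on $B(z_n,e^{-C_2n})$.

## §6 Continuous landing in $\mathbf C^k$

We keep the normalizations and notation of §5. Our goal is the following.

**Theorem 6.1.** *Let $k\ge2$. Suppose that $f$ is exponentially shrinking on $J$, that $f_\Pi$ is expanding on $J_\Pi$, and that $\mu_c(A)=0$. Then the rays land uniformly, $e$ maps $\mathcal E$ Hölder continuously onto $J$, and $f\circ e=e\circ\sigma$.*

The idea is to follow an inverse branch along a Brownian path in the variable $\tau$. We show that it remains single valued if its domain is made slightly smaller. This allows us to pull back a bad ray together with a nearby good one.

Write $B_N=B(z_N,\delta)$. We say that $(i,N)$ is *free* at $\tau$ if $H_i^N$ extends holomorphically to a neighborhood of $\overline B_N$. The maps $H^N_j$, $j\ge i$, then extend as well. By the implicit function theorem, this is an open condition on $\tau$, and the extension is holomorphic in $\tau$. We say that $(i,N)$ is *clean* at $\tau$ if, in addition, $H^N_j(\overline B_N)$ contains no critical value of $f_{\tau_{j-1}}$ for $i<j\le N$.

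Let $\tau\in D_n$ and $N\ge n$. By (5.1), $(n,N)$ is clean and
$$H_n^N(\overline B_N)\subset\overline B(z_n,4^{n-N}\delta).\tag{6.1}$$
Also, if $(i,N)$ is free or clean, then so is $(i,N+1)$.

Given $\epsilon>0$ and an integer $l$, we call the pair $(\gamma,n)$ *tame* if
$$H_0^{N+1}(\overline B_{N+1})\subset\overline B(z_0,e^{-\epsilon l})$$
whenever $\tau\in D_n$, $N\ge n+l$, and $(0,N)$ is clean at $\tau$.

**Lemma 6.2.** *Fix $P\ge1$ and $\epsilon>0$, and let $l$ be sufficiently large. Let $1\le n\le Pl$, and suppose that $(\sigma^i\gamma,n-i)$ is tame for $1\le i\le n$. Suppose that $N\ge n+l$ and that $(0,N)$ is clean at $p\in D_n$. Run Brownian motion from $p$ until it reaches $\partial D_n$. Then, with probability at least $1-l^{-1/5}$, the pair $(0,N+\lfloor\sqrt l\rfloor)$ is clean at the final point.*

*Proof.* By (5.4) and (6.1), $(0,l^2)$ is clean everywhere on $D_n$. So we may assume that $N\le l^2$.

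Let $\Gamma$ be the path. For $0\le i\le n$, let $N_i$ be the least $N'\ge N$ such that $(i,N')$ is free at all points of $\Gamma$. Then
$$N=N_n\le N_{n-1}\le\dots\le N_0\le l^2.$$
Put $\kappa=\lceil(\log l)^2\rceil$. Constants in this proof may depend on $P$.

*Step 1: one pullback costs at most $\kappa$.* We claim that, outside an event of probability $1/l$,
$$(i-1,N_i+\kappa)\text{ is clean on }\Gamma\qquad\text{for }1\le i\le n.\tag{6.2}$$

Fix $i$ and $N'\in[N,l^2]$. Consider the set of interior points of $D_{n+1}$ at which $(i,N')$ is free, and let $\Omega$ be its component containing $p$. Put $a=(\sigma^{N'}\gamma)(0)$ and
$$q(\tau,w)=\prod_{f_{\tau_{i-1}}(x)=H_i^{N'}(w)}M^{-1}\det Df_{\tau_{i-1}}(x).$$
By (5.2), $q$ is holomorphic on $\Omega\times B(a,3\delta/4)$. It has no zero with $\tau=p$, since $(0,N')$ is clean at $p$.

If $q(\tau,w)=0$, then $w$ is a critical value of $F^{N'}_\tau$. By (5.4), its distance from $J_{\tau_{N'}}$ is at least $e^{-C_2l^2}$. By (1.1), every point of $J_h$ is within $C\rho^{d^{l-1}}$ of that set. So $w\notin J_h$.

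By (1.3) and Lemma 5.3, the value of $-\log|q(p,\cdot)|$ at $z_{N'}$ is at most $d^kC_1n$. Harnack's inequality then gives $-\log|q(p,a)|\le Cl$.

Apply Lemma 5.2(1) with $t=2\cdot4^{-\kappa}\delta$ to each of the at most $Pl^3$ pairs $(i,N')$. The exceptional events have total probability at most $Cl^44^{-\beta\kappa}\le1/l$.

Suppose that none of them occurs, and take $N'=N_i$. Then $\Gamma\subset\Omega$, and $H_{N_i}^{N_i+\kappa}(\overline B_{N_i+\kappa})\subset\overline B(a,t)$ by (6.1) and (1.1). So, along $\Gamma$, the set $H_i^{N_i+\kappa}(\overline B_{N_i+\kappa})$ contains no critical value of $f_{\tau_{i-1}}$, and the branch can be lifted once more. This holds for every $i$, and $N_j\le N_i$ for $j\ge i$. This proves (6.2). In particular, $N_{i-1}\le N_i+\kappa$.

*Step 2: the total distortion is small.* Let $\phi_i^*=\max_\Gamma\phi_i$ for $i<n$. By Doob's inequality, the probability that $\phi_i^*>x$ is at most $\phi_i(p)/x$. By Lemma 5.3, $\phi_i^*\le C_1n$. So the expectation of $\phi^*_i$ is at most $1+\phi_i(p)\log(C_1n)$.

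Using Lemma 5.3 again, we see that $\sum_{i<n}\phi_i^*$ has expectation at most $Cl\log l$. Hence, outside an event of probability $Cl^{-1/4}\log l$,
$$\phi_0^*+\dots+\phi^*_{n-1}\le l^{5/4}.\tag{6.3}$$

*Step 3: most pullbacks cost nothing.* Assume (6.2) and (6.3), and let $1\le i\le n$. By (6.2), $(i,N_i+\kappa)$ is clean on $\Gamma$. Since $(\sigma^i\gamma,n-i)$ is tame,
$$H_i^{N_i+\kappa+1}(\overline B_{N_i+\kappa+1})\subset\overline B(z_i,e^{-\epsilon l})\qquad\text{on }\Gamma.$$
Let $j\le i$ be the least index with $C_0(\phi_j^*+\dots+\phi^*_{i-1})<\epsilon l$. By (5.3), $N_j\le N_i+\kappa+1$. If $j>0$, then
$$N_{j-1}\le N_i+2\kappa+1,\qquad\phi^*_{j-1}+\dots+\phi^*_{i-1}\ge\epsilon l/C_0.$$

Start with $i=n$, and repeat with $j-1$ in place of $i$ until the index $0$ is reached. By (6.3), there are at most $1+C_0l^{1/4}/\epsilon$ rounds. So $N_0+\kappa\le N+\lfloor\sqrt l\rfloor$ for large $l$. Since $N_1\le N_0$, the lemma follows from (6.2) with $i=1$. ∎

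To verify tameness we use two observations. Suppose that $(0,N)$ is clean at $\tau\in D_N$ for the ray $\gamma$.

**(6.4)** Let $w=\gamma''(\tau_N)\in B(z_N,\delta/4)$. By (1.3), $H_0^N(w)=\gamma'(\tau)$ for some $\gamma'$ with $\sigma^N\gamma'=\gamma''$. The germ attached to $\gamma'$ is the germ of $H_0^N$ at $w$. By (5.1), $(0,N+1)$ is clean at $\tau$ for $\gamma'$.

**(6.5)** Suppose that $\|DH_0^N\|\le e^{-x}$, with $x\ge0$, on a subset of $B(z_N,\delta/4)$ of $\mu_{\tau_N}$-measure at least $m$. Then $H_0^{N+1}(\overline B_{N+1})\subset\overline B(z_0,Ce^{-cmx})$.

Indeed, $\|DH_0^N\|\le C$ on $B(z_N,\delta/2)$ by Cauchy's estimate. So (6.5) follows from Lemma 5.1(1), applied to $\log(\|DH_0^N\|/C)$.

Now fix a nonempty open set $V\subset\mathcal E$ and a number $\eta>0$ such that the closed $\eta$-neighborhood $V'$ of $V$ consists of good rays.

**Lemma 6.3.** *Let $n$ be sufficiently large. If $\sigma^n\gamma\in V$ and $(0,n)$ is clean at $\tau\in D_n$, then $\|DH_0^n(z_n)\|\le\lambda^{-n/3}$.*

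*Proof.* Put $c_0=(\log2)/C_2$. Fix an integer $P>2c_0$ with $M^{1/P}<\lambda^{1/12}$. For large $l$ and $n\le Pl$, let $V_n$ be the $(\eta-n4^{-l})$-neighborhood of $V$. We prove the following by induction on $n\le Pl$, for a suitable $\epsilon\in(0,\log2)$ independent of $l$.

- (I$_n$) If $\sigma^n\gamma\in V_n$, then $(\gamma,n)$ is tame.
- (II$_n$) If $n>c_0l$, $\sigma^n\gamma\in V_{n-1}$, $N\ge n+l$, and $(0,N)$ is clean at $p\in D_n$, then $\|DH_0^N(z_N)\|\le\lambda^{-n/2}$ at $p$.

For $n\le c_0l$, (5.4) and (6.1) give $H_0^N(\overline B_N)\subset\overline B(z_0,2^{-l})$ whenever $N\ge n+l$. So (I$_n$) holds. Now let $n>c_0l$, and assume (I$_j$) for $j<n$.

To prove (II$_n$), put $N'=N+\lfloor\sqrt l\rfloor$ and $\Theta(\tau)=\log\|DH_0^{N'}(z_{N'})\|$. This function is subharmonic on $\mathbf D$, and $\Theta\le C_2n$ on $D_n$.

Suppose that $(0,N')$ is clean at $\tau\in\partial D_n$. Then $f^n$ maps the connected set $\tau^{-1}H_0^{N'}(B_{N'})$ into the ball of radius $4^{-l}/\rho$ about $\psi_{\sigma^n\gamma}(1/\tau_n)$. Since $\sigma^n\gamma\in V'$, the center lies in a fixed compact subset of $U$. So (3.1) and Cauchy's estimate give $\Theta(\tau)\le C-n\log\lambda$.

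By the inductive hypothesis, Lemma 6.2 applies. These points $\tau$ therefore have harmonic measure at least $1-l^{-1/5}$ as seen from $p$. Hence, at $p$,
$$\log\|DH_0^N(z_N)\|\le\Theta(p)+\sqrt l\log M\le-n\log\lambda+O(l^{4/5}).$$
As $n>c_0l$, this proves (II$_n$) for large $l$.

To prove (I$_n$), let $\sigma^n\gamma\in V_n$ and $N\ge n+l$, and let $(0,N)$ be clean at $\tau\in D_n$. Take $w\in J_{\tau_N}\cap B(z_N,\delta/4)$, and let $\gamma'$ be as in (6.4). By (5.1) and (5.2), $|\sigma^j\gamma'-\sigma^j\gamma|<\delta$ for $n\le j\le N$. So $|\sigma^n\gamma'-\sigma^n\gamma|<4^{-l}$, and $\sigma^n\gamma'\in V_{n-1}$.

Applying (II$_n$) to $\gamma'$ and $N+1$, we get $\|DH_0^N(w)\|\le M\lambda^{-n/2}$. By (6.5) and Lemma 5.1(1),
$$H_0^{N+1}(\overline B_{N+1})\subset\overline B(z_0,Ce^{-c_1n}),$$
where $C$ and $c_1>0$ do not depend on $\epsilon$ or $l$. This gives (I$_n$) for large $l$, provided that $\epsilon<c_0c_1$. The induction is complete.

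Finally, given a large $n$, take $l=\lceil n/P\rceil$. If $(0,n)$ is clean at $\tau$, then so is $(0,n+l)$. By (II$_n$), $\|DH_0^n(z_n)\|\le M^l\lambda^{-n/2}\le\lambda^{-n/3}$. ∎

The measure $\mu_h$ is mixing [FS]. Covering $\mathcal E$ by finitely many small balls, we find $j_0\ge1$ and $m_0>0$ such that every ball of radius $\delta/8$ in $\mathcal E$ meets $\sigma^{-j_0}V$ in a set of measure at least $m_0$. By (5.2), this gives:

**(6.6)** If $|s|\le\rho$ and $z\in J_s$, then the points $\gamma''(s)\in B(z,\delta/4)$ with $\sigma^{j_0}\gamma''\in V$ form a set of $\mu_s$-measure at least $m_0$.

**Lemma 6.4.** *There is $\epsilon>0$ such that, for all large $l$, every pair $(\gamma,n)$ is tame.*

*Proof.* Let $(0,N)$ be clean at $\tau\in D_n$, where $N\ge n+l$. Let $w$ be one of the points given by (6.6) for $s=\tau_N$ and $z=z_N$, and let $\gamma'$ be as in (6.4). Then $\sigma^{N+j_0}\gamma'\in V$, and $(0,N+j_0)$ is clean for $\gamma'$. By Lemma 6.3, $\|DH_0^N(w)\|\le M^{j_0}\lambda^{-N/3}$. Since $N\ge l$, the lemma follows from (6.5). ∎

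*Proof of Theorem 6.1.* We first show that every ray $\gamma$ is good. Fix an integer $P$ with $\lambda^P>d^2$, and take $\epsilon$ from Lemma 6.4. For large $l$, put $n=Pl$ and $N=n+l+\lfloor\sqrt l\rfloor$.

By (5.1), $(0,n+l)$ is clean at $p=0$. So Lemma 6.2 gives a point $\tau\in\partial D_n$ at which $(0,N)$ is clean. Use the tameness of $(\gamma,n)$, and then (6.4) and (6.6) at time $N+1$. We obtain a ray $\gamma'$ with
$$|\gamma'(\tau)-\gamma(\tau)|\le e^{-\epsilon l},\qquad\sigma^m\gamma'\in V,\qquad m=N+1+j_0\le n+2l.$$
Apply Lemma 3.3 to $V'$ with $R=\log(1/\rho)$, and integrate $\psi'_{\gamma'}$ along the radius through $1/\tau$. This gives
$$\operatorname{dist}(\psi_{\gamma'}(1/\tau),J)\le C\lambda^{-m}+Cd^{-n}(d/\lambda)^m\le C(d^2\lambda^{-P})^l.$$
So $\psi_\gamma(1/\tau)\in U$ for large $l$, and $\gamma$ is good by Lemma 3.2. By Proposition 3.4, the rays land uniformly and $|e-e_r|\le Cr^\alpha$.

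It remains to prove Hölder continuity. Suppose that $|\gamma-\gamma'|\le e^{-C_3n}$, where $C_3$ is a large constant and $n$ is large. Put $N=2n$ and $z_N'=(\sigma^N\gamma')(\tau_N)$. For $\tau\in D_n$, (1.1) gives
$$|z_N'-z_N|\le M^Ne^{-C_3n}+C\rho^{d^n}\le e^{-2C_2N}.$$
By (5.4), $H_0^N(z'_N)$ is defined and lies within $e^{-C_2N}$ of $\gamma(\tau)$.

Both $H_0^N(z'_N)$ and $\gamma'(\tau)$ are continuous solutions of $F^N_\tau(x)=z_N'$, and all solutions of this equation are simple. They agree at $\tau=0$, by (5.2). So they agree on $D_n$. Taking $\tau=\rho^{d^{-n}}$, we conclude that
$$|e(\gamma)-e(\gamma')|\le Ce^{-2C_2n}+C\lambda^{-n}.$$
Thus $e$ is Hölder continuous. ∎

**Corollary 6.5.** *Assume the hypotheses of Theorem 2.2, 4.1 or 6.1. If $J_\Pi$ is connected, then so is $J$. If $J_\Pi$ is locally connected, then so is $J$.*

*Proof.* Both properties pass to the circle bundle $\mathcal E\simeq J_h$. They then pass to $J$, which is a continuous image of this compact space. ∎

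*Example.* Let $f(z)=(p_1(z_1),\dots,p_k(z_k))$, where the $p_j$ are monic of degree $d$ and have connected Julia sets. Then $f_\Pi$ is expanding on $J_\Pi$, $\mu_c(A)=0$, and $\mathcal E$ is a torus. The map $e$ is the product of the landing maps of the $p_j$, and $f$ is exponentially shrinking exactly when every $p_j$ is. By [GS], [P] and [PRS], this happens exactly when $e$ is Hölder continuous. So in this family the shrinking hypothesis of Theorem 6.1 is necessary as well as sufficient.

*Questions.* Does Theorem 4.1 hold for $k\ge3$? Our proof does not extend, since in that case a set with the local maximum property need not have pseudoconvex complement. If $f_\Pi$ is expanding on $J_\Pi$ and $\mu_c(A)=0$, does Hölder continuity of $e$ always imply exponential shrinking?

## References

[AS] Y. Adachi, M. Suzuki, Degeneracy points of the Kobayashi pseudodistances on complex manifolds. Proc. Sympos. Pure Math. 52, Part 2, 41–51 (1991).

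[BBD] F. Berteloot, F. Bianchi, C. Dupont, Dynamical stability and Lyapunov exponents for holomorphic endomorphisms of $\mathbf P^k$. Ann. Sci. Éc. Norm. Sup. 51, 215–262 (2018).

[BJ1] E. Bedford, M. Jonsson, Regular polynomial endomorphisms of $\mathbf C^k$. Stony Brook IMS Preprint 1998/3, arXiv:math/9805080.

[BJ2] E. Bedford, M. Jonsson, Dynamics of regular polynomial endomorphisms of $\mathbf C^k$. Amer. J. Math. 122, 153–212 (2000).

[BS] E. Bedford, J. Smillie, Polynomial diffeomorphisms of $\mathbf C^2$ VII: Hyperbolicity and external rays. Ann. Sci. Éc. Norm. Sup. 32, 455–497 (1999).

[D] J.-P. Demailly, Complex analytic and differential geometry. Online book, Institut Fourier.

[DDS] T.-C. Dinh, R. Dujardin, N. Sibony, On the dynamics near infinity of some polynomial mappings in $\mathbf C^2$. Math. Ann. 333, 703–739 (2005).

[FS] J. E. Fornæss, N. Sibony, Complex dynamics in higher dimensions. In Complex potential theory, 131–186. Kluwer (1994).

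[GS] J. Graczyk, S. Smirnov, Collet, Eckmann and Hölder. Invent. Math. 133, 69–96 (1998).

[P] F. Przytycki, Hölder implies Collet–Eckmann. Astérisque 261, 385–403 (2000).

[PRS] F. Przytycki, J. Rivera-Letelier, S. Smirnov, Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps. Invent. Math. 151, 29–63 (2003).

[Si] N. Sibony, A class of hyperbolic manifolds. In Annals of Mathematics Studies 100, 357–372. Princeton University Press (1981).

[Sl] Z. Słodkowski, Local maximum property and $q$-plurisubharmonic functions in uniform algebras. J. Math. Anal. Appl. 115, 105–130 (1986).
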